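\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\gh}{\mathfrak h}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gF}{\mathfrak F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\wz}{\widetilde Z}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf Twisted duality of the CAR-Algebra\\
by induction on the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a short and self-contained proof that
$\cM(\gq)'=\wz\,\cM(\gq^\perp)\,\wz^*$ for every Fock representation of the
self-dual CAR-Algebra and every closed $\Gamma$-invariant subspace $\gq$ of
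the reference space. The argument is an induction on the particle number,
whose step is the vanishing of a trace. It involves only bounded operators
and treats all subspaces at once. Modular theory, the reduction to generic
position and the factorization of Fock space are not needed.
\end{abstract}

AMS-class: 46L10, 47B10, 81T05

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Twisted duality describes the commutant of a von Neumann algebra generated by
free Fermi fields. The data are a Hilbert space $\gh$ with an anti-unitary
involution $\Gamma$, a basis projection $P$, which selects a Fock
representation, and a closed $\Gamma$-invariant subspace $\gq\subseteq\gh$.
If $\cM(\gq)$ is the von Neumann algebra of the fields labelled by $\gq$, the
assertion is
\begin{equation}\label{Td}
 \cM(\gq)'=\wz\,\cM(\gq^\perp)\,\wz^*\,,
\end{equation}
where the unitary $\wz$, defined below, converts anticommutation into
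commutation. The inclusion ``$\supseteq$'' is read off from the
anticommutation relations, and the content of (\ref{Td}) lies in the opposite
one.

Eq.~(\ref{Td}) is the fermionic counterpart of Araki's duality for Bose
fields \cite{Araki63}, and it underlies twisted Haag duality for free Fermi
nets. It also yields Haag duality for quasifree states of lattice systems
(see \cite{LSW24,Evans26} for recent applications). Araki stated it in
\cite[Remark~4.9]{Araki70}, and Foit proved it in \cite{Foit83}. Wassermann
\cite{Wassermann98} treated subspaces in generic position, and Baumg\"artel,
Jurke and Lled\'o \cite{BJL02} gave a complete proof in the self-dual setting,
whose notation we adopt. See also \cite[Section~12.4]{Derezinski06} and, for
related earlier results, \cite{DellAntonio68,Summers82}. The proofs in
\cite{Foit83,Wassermann98,BJL02} follow the route taken for bosons by Eckmann
and Osterwalder \cite{EO73}: when the vacuum is cyclic and separating, one
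identifies the modular conjugation and applies the Tomita--Takesaki theorem.
An arbitrary subspace then requires a second argument with tensor products.
The analogue of (\ref{Td}) inside the C*-algebra has an elementary proof by
conditional expectations \cite{Robinson14}, but that proof rests on norm
approximation and does not cover the weak closures.

We will proceed differently. Let $\cM$ and $\cN$ denote $\cM(\gq)$ and the
right-hand side of (\ref{Td}), and let $\Omega$ be the vacuum. We have to show
that each $X\in\cM'$ commutes with each $Y\in\cN'$. This follows easily from
the equations
\begin{equation}\label{Idea}
 \langle\Omega,XE_nY\Omega\rangle=\langle\Omega,YE_nX\Omega\rangle\,,
 \qquad X\in\cM',\ Y\in\cN',\ n\geq0\,,
\end{equation}
where $E_n$ projects onto the $n$-particle space. For $n=0$ they are trivial.
Now $\cM'$ and $\cN'$ are stable under suitably twisted commutators with the
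fields. Using (\ref{Idea}) for these commutators, one finds that the
difference of the two sides at level $n+1$ is proportional to
$\Tr PWP+\Tr P^\perp WP^\perp$, for an operator $W$ on $\gh$ which is strictly
triangular with respect to $\gq\oplus\gq^\perp$. Such a sum of traces is zero.

Several of the ingredients are old. Analysing a bounded operator through its
repeated commutators with creation and annihilation operators is the idea
behind the normal ordered expansion used by Araki \cite{Araki63}. Our
induction takes one commutator at a time and never forms the series. An
elementary proof of Bose duality, based on a commutation theorem in place of
Tomita's theory, is due to Rieffel \cite{Rieffel74}, and testing a commutation
theorem on a single vector is in the spirit of Rieffel and van Daele
\cite{RvD75}. The two anticommuting operators in Section~\ref{Pairs} come from
the theory of pairs of projections \cite{Davis58,Kato95}, where Avron, Seiler
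and Simon used them to compute traces \cite{ASS94}. What we have not found in
the literature is the inductive proof of (\ref{Idea}).

The paper has five sections. Section~\ref{CAR} fixes the notation and records
two simple facts about Fock space. Section~\ref{Pairs} contains the trace
identity. In Section~\ref{Dual} we prove (\ref{Idea}) and deduce (\ref{Td}).
The last section, which is not needed for the proof, compares it with the
earlier ones. We take for granted only the construction of Fock space, the
spectral theorem for a bounded self-adjoint operator and the elementary
properties of the trace.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fock representations of the CAR-Algebra}\label{CAR}

We first recall the setting (cf.~\cite{Araki70,BJL02}). Scalar products are
antilinear in the first argument, $[A,B]:=AB-BA$, and $R^\perp:=\one-R$ for an
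orthoprojection $R$. Let $\gh$ be a complex Hilbert space, not necessarily
separable, with an anti-unitary involution $\Gamma$. Let $P$ be a \emph{basis
projection}, i.e.\ an orthoprojection with $\Gamma P\Gamma=P^\perp$, and put
$\gp:=P\gh$, so that $\gp^\perp=\Gamma\gp$.

On the antisymmetric Fock space $\gF:=\bigoplus_{n\geq0}\bigwedge^n\gp$, with
vacuum $\Omega$, we have for $p\in\gp$ the creation operator
$c(p)^*\xi=p\wedge\xi$ and its adjoint $c(p)$, which annihilates $\Omega$. In
the Fock representation the generators of $\mathrm{CAR}(\gh,\Gamma)$ act as
\[
 a(f):=c(P\Gamma f)^*+c(Pf)\,,\qquad f\in\gh\,.
\]
They are antilinear in $f$ and satisfy
\begin{equation}\label{Rel}
 a(f)^*=a(\Gamma f)\,,\qquad
 a(f)a(g)^*+a(g)^*a(f)=\langle f,g\rangle\one\,,
\end{equation}
whence $\|a(f)\|\leq\|f\|$. For $p\in\gp$ we have $a(p)=c(p)$ and
$a(\Gamma p)=c(p)^*$.

Let $E_n$ be the orthoprojection onto $\bigwedge^n\gp$. The parity operator
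and the twist operator are
\[
 Z:=\sum_{n\geq0}(-1)^nE_n\qquad\text{and}\qquad
 \wz:=\frac{\one+iZ}{1+i}\,.
\]
Both are unitary, and
\begin{equation}\label{Par}
 Z=Z^*\,,\qquad Z\Omega=\Omega\,,\qquad Za(f)=-a(f)Z\,,\qquad
 \wz a(f)\wz^*=iZa(f)\,.
\end{equation}

\subsection{The particle number as a trace}

The usual formula $\sum_jc(e_j)^*c(e_j)$ for the number operator will be
needed in the following form.

\begin{lem}\label{Number}
For $\xi,\eta\in\gF$ and $n\geq0$ define a bounded operator $T_n(\xi,\eta)$ on
$\gp$ by
\[
 \langle p',T_n(\xi,\eta)\,p\rangle:=\langle c(p)\xi,E_n\,c(p')\eta\rangle\,,
 \qquad p,p'\in\gp\,.
\]
Then $T_n(\xi,\eta)$ is of trace class and
$\Tr T_n(\xi,\eta)=(n+1)\langle\xi,E_{n+1}\eta\rangle$.
\end{lem}

\begin{proof}
Since $T_n(\xi,\eta)$ is sesquilinear in $(\xi,\eta)$, we may assume by
polarization that $\xi=\eta$. The operator is then positive. Choose an
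orthonormal basis $(e_j)$ of $\gp$, with ordered index set. The vectors
$e_{j_0}\wedge\dots\wedge e_{j_n}$, $j_0<\dots<j_n$, form an orthonormal basis
of $E_{n+1}\gF$, and on this space $c(e_j)^*c(e_j)$ projects onto the span of
those containing $e_j$. Each of them contains exactly $n+1$ of the $e_j$, so
\[
 \sum_j\langle e_j,T_n(\xi,\xi)e_j\rangle
 =\sum_j\|c(e_j)E_{n+1}\xi\|^2=(n+1)\|E_{n+1}\xi\|^2\,.\qedhere
\]
\end{proof}

\subsection{The algebras associated with $\gq$ and $\gq^\perp$}

Fix a closed $\Gamma$-invariant subspace $\gq\subseteq\gh$ with
orthoprojection $Q$. Then $\gq^\perp$ is $\Gamma$-invariant too. We put
\[
 \cM:=\cM(\gq):=\{a(q)\mid q\in\gq\}''\,,\qquad
 \cN:=\wz\,\cM(\gq^\perp)\,\wz^*=\{Za(r)\mid r\in\gq^\perp\}''\,,
\]
the last equality being a consequence of (\ref{Par}).

\begin{lem}\label{Easy}
The algebras $\cM$ and $\cN$ have the following properties.
\begin{itemize}
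\item[(i)] $\cN\subseteq\cM'$ and $\cM\subseteq\cN'$.
\item[(ii)] Conjugation by $Z$ preserves each of $\cM$, $\cN$, $\cM'$, $\cN'$.
\item[(iii)] The vectors $AB\Omega$, $A\in\cM$, $B\in\cN$, span a dense
subspace of $\gF$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $q\in\gq$ and $r\in\gq^\perp$ the operator $a(q)$ anticommutes with
$a(r)$ and with $Z$, so it commutes with $Za(r)$.

(ii) Conjugation by $Z$ only changes the sign of the generators of $\cM$ and
$\cN$.

(iii) By (i), (ii) and $Z\Omega=\Omega$, the span is invariant under $\cM$,
$\cN$ and $Z$. It is therefore invariant under every
$a(f)=a(Qf)+Z\cdot Za(Q^\perp f)$, in particular under all creation operators,
and it contains $\Omega$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pairs of projections and a trace identity}\label{Pairs}

A trace class operator of the form $W=QWQ^\perp$ has trace zero. In this
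section we check that the conclusion survives when only the diagonal blocks of
$W$ with respect to $P$ are known to be of trace class. The involution
$\Gamma$ plays no role here.

\begin{lem}\label{Trace}
Let $P,Q$ be any two orthoprojections on a Hilbert space and let $W$ be a
bounded operator with $QW=W$ and $WQ=0$. If $PWP$ and $P^\perp WP^\perp$ are
of trace class, then
\[
 \Tr PWP+\Tr P^\perp WP^\perp=0\,.
\]
\end{lem}

\begin{proof}
The self-adjoint operators $S:=P-Q$ and $C:=P^\perp-Q$ satisfy
\[
 S^2+C^2=\one\qquad\text{and}\qquad SC+CS=0\,,
\]
as one sees by multiplying out. The assumptions on $W$ give $CW=-PW$, $WS=WP$,
$SW=-P^\perp W$ and $WC=WP^\perp$. Hence
\[
 CWS=-PWP\qquad\text{and}\qquad SWC=-P^\perp WP^\perp
\]
are of trace class, and we have to show that $D:=CWS+SWC$ has trace zero.

Partition $[0,1]$ into $\{0\}$, $\{1\}$ and countably many intervals with
closure in $(0,1)$. The corresponding spectral subspaces of $S^2=\one-C^2$
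reduce $S$ and $C$, and their orthogonal sum is the whole space. Marking the
compression to the $k$-th subspace by an index $k$, we have
\[
 \Tr D=\sum_k\Tr D_k\,,\qquad D_k=C_kW_kS_k+S_kW_kC_k\,.
\]
For $\{0\}$ and $\{1\}$ we have $S_k=0$ and $C_k=0$ respectively, so $D_k=0$.
In all other cases $S_k$ and $C_k$ have bounded inverses. Then
$W_k=C_k^{-1}(CWS)_k\,S_k^{-1}$ is itself of trace class, and
$\Tr D_k=\Tr\big(W_k(S_kC_k+C_kS_k)\big)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted duality}\label{Dual}

We begin with the twisted commutators announced in the introduction. For
$X\in\cM'$, $Y\in\cN'$ and $f,g\in\gh$ put
\begin{align}
 X_f&:=Z\,[X,a(f)^*]=(ZXZ)\,Za(f)^*-Za(f)^*\,X\,,\label{DefX}\\
 Y_g&:=Z\,[Za(g),Y]=a(g)\,Y-(ZYZ)\,a(g)\,.\label{DefY}
\end{align}
The mapping $f\mapsto X_f$ is linear, $g\mapsto Y_g$ is antilinear, and both
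are bounded.

\begin{lem}\label{Comm}
Let $X\in\cM'$ and $Y\in\cN'$.
\begin{itemize}
\item[(i)] $X_f=0$ for $f\in\gq$, and $X_f\in\cM'$ for all $f\in\gh$.
\item[(ii)] $Y_g=0$ for $g\in\gq^\perp$, and $Y_g\in\cN'$ for all $g\in\gh$.
\item[(iii)] For $p\in\gp$ we have
\begin{align}
 (X_p)^*\Omega&=c(p)X^*\Omega\,,& Y_p\,\Omega&=c(p)Y\Omega\,,\label{Plus}\\
 (Y_{\Gamma p})^*\Omega&=Zc(p)Y^*\Omega\,,&
 X_{\Gamma p}\,\Omega&=-Zc(p)X\Omega\,.\label{Minus}
\end{align}
\end{itemize}
\end{lem}

\begin{proof}
(i) If $f\in\gq$, then $a(f)^*\in\cM$ commutes with $X$. If $f\in\gq^\perp$,
then $Za(f)^*=Za(\Gamma f)\in\cN$. By Lemma~\ref{Easy} both this operator and
$ZXZ$ lie in $\cM'$, and so does the right-hand side of (\ref{DefX}). A
general $f$ is the sum of $Qf$ and $Q^\perp f$.

(ii) If $g\in\gq^\perp$, then $Za(g)\in\cN$ commutes with $Y$. If $g\in\gq$,
then $a(g)$ and $ZYZ$ lie in $\cN'$, and so does the right-hand side of
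(\ref{DefY}). Again the general case follows by additivity.

(iii) Inserting $a(p)=c(p)$ and $a(\Gamma p)=c(p)^*$ in the definitions gives
\begin{align*}
 (X_p)^*&=c(p)X^*Z-X^*c(p)Z\,,& Y_p&=c(p)Y-ZYZc(p)\,,\\
 (Y_{\Gamma p})^*&=Y^*c(p)+Zc(p)Y^*Z\,,& X_{\Gamma p}&=ZXc(p)-Zc(p)X\,.
\end{align*}
Now use $Z\Omega=\Omega$ and $c(p)\Omega=0$.
\end{proof}

The next result is the main step. For bounded operators $X,Y$ on $\gF$ we
abbreviate
\[
 \omega_n(X,Y):=\langle\Omega,XE_nY\Omega\rangle
              =\langle X^*\Omega,E_nY\Omega\rangle\,.
\]

\begin{pro}\label{Vacuum}
For all $n\geq0$, $X\in\cM'$ and $Y\in\cN'$ we have
$\omega_n(X,Y)=\omega_n(Y,X)$.
\end{pro}

\begin{proof}
For $n=0$ both sides equal
$\langle\Omega,X\Omega\rangle\langle\Omega,Y\Omega\rangle$. Suppose that the
equation holds at level $n$ for all pairs in $\cM'\times\cN'$, and fix
$X\in\cM'$, $Y\in\cN'$. By Lemma~\ref{Comm}~(i),\,(ii) the hypothesis applies
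to the pairs $(X_f,Y_g)$. Thus there is a bounded operator $W$ on $\gh$ with
\begin{equation}\label{DefW}
 \langle g,Wf\rangle=\omega_n(X_f,Y_g)=\omega_n(Y_g,X_f)\,,
 \qquad f,g\in\gh\,.
\end{equation}
This form vanishes if $f\in\gq$ or $g\in\gq^\perp$, which means that $WQ=0$
and $QW=W$.

We compute the two diagonal blocks of $W$ with respect to $P$. Let
$p,p'\in\gp$. The first expression in (\ref{DefW}) and Eq.~(\ref{Plus}) give
\[
 \langle p',Wp\rangle=\langle c(p)X^*\Omega,E_n\,c(p')Y\Omega\rangle
 =\langle p',T_n(X^*\Omega,Y\Omega)\,p\rangle\,.
\]
The second expression, Eq.~(\ref{Minus}) and $ZE_nZ=E_n$ give
\[
 \langle\Gamma p',W\Gamma p\rangle
 =-\langle c(p')Y^*\Omega,E_n\,c(p)X\Omega\rangle
 =-\langle p,T_n(Y^*\Omega,X\Omega)\,p'\rangle\,.
\]
Hence the compressions of $W$ to $\gp$ and to $\gp^\perp=\Gamma\gp$ are
$T_n(X^*\Omega,Y\Omega)$ and $-\Gamma\,T_n(Y^*\Omega,X\Omega)^*\,\Gamma$. By
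Lemma~\ref{Number} both are of trace class. Letting $p=p'$ run through an
orthonormal basis of $\gp$, we obtain from the same lemma
\[
 \Tr PWP=(n+1)\,\omega_{n+1}(X,Y)\,,\qquad
 \Tr P^\perp WP^\perp=-(n+1)\,\omega_{n+1}(Y,X)\,.
\]
By Lemma~\ref{Trace} these numbers add up to zero, which is the assertion at
level $n+1$.
\end{proof}

It remains to pass from the vacuum to a total set of vectors.

\begin{teo}[Twisted Duality]\label{Main}
Let $\gh$ be a complex Hilbert space with anti-unitary involution $\Gamma$.
For every basis projection $P$ and every closed $\Gamma$-invariant subspace
$\gq\subseteq\gh$ we have, in the Fock representation given by $P$,
\[
 \cM(\gq)'=\wz\,\cM(\gq^\perp)\,\wz^*\,.
\]
\end{teo}

\begin{proof}
Since $\sum_nE_n=\one$ strongly, summing Proposition~\ref{Vacuum} over $n$
gives
\begin{equation}\label{Zero}
 \langle\Omega,[X,Y]\,\Omega\rangle=0\,,\qquad X\in\cM',\ Y\in\cN'\,.
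\end{equation}
Fix $X\in\cM'$ and $Y\in\cN'$, and let $A_1,A_2\in\cM$, $B_1,B_2\in\cN$. By
Lemma~\ref{Easy}~(i) we have $B_1^*XB_2\in\cM'$ and $A_1^*YA_2\in\cN'$.
Elements of $\cM$ commute with $X$ and with $\cN$, and elements of $\cN$
commute with $Y$. Therefore (\ref{Zero}) yields
\[
 0=\big\langle\Omega,[B_1^*XB_2\,,\,A_1^*YA_2]\,\Omega\big\rangle
  =\big\langle A_1B_1\Omega,[X,Y]\,A_2B_2\Omega\big\rangle\,.
\]
By Lemma~\ref{Easy}~(iii) this forces $[X,Y]=0$. Hence
$\cM'\subseteq\cN''=\cN$, and the reverse inclusion is Lemma~\ref{Easy}~(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation to the modular and real subspace approaches}

The modular proofs need $\Omega$ to be cyclic and separating for $\cM$. For
this reason the argument of \cite{BJL02} first splits $\gh$ according to
Halmos \cite{Halmos69}. On the generic part it expands products of fields by
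Wick's formula, determines the Tomita operator on each $n$-particle space and
studies the polar decompositions of several, in general unbounded, operators.
This gives the action of the modular conjugation on the fields. Tomita's
theorem then supplies the commutant, and the commutation theorem for tensor
products reassembles the pieces.

None of these steps occurs above. We only use that $\Omega$ is cyclic for
$\cM$ and $\cN$ \emph{together}, which is true for every $\gq$. The relative
position of $\gp$ and $\gq$ matters only inside the proof of
Lemma~\ref{Trace}, where the non-generic part $\ker S\oplus\ker C$ contributes
nothing to the trace. On the other hand, we do not obtain the formulas for the
modular objects which \cite{BJL02} derives along the way.

\begin{rem}
We make no claim of novelty for Lemma~\ref{Trace}. It also follows from
Lidskii's theorem \cite[Chapter~3]{Simon05}, by which the trace of a trace
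class operator is the sum of its eigenvalues, counted with algebraic
multiplicity. Indeed, interchanging two bounded factors preserves the nonzero
eigenvalues and their multiplicities. It turns $PWP=(PQ)(WP)$ into $WPQ$, and
$P^\perp WP^\perp=(P^\perp Q)(WP^\perp)$ into $WP^\perp Q=-WPQ$. The proof in
Section~\ref{Pairs} avoids this deeper result.
\end{rem}

\begin{rem}
Theorem~\ref{Main} contains the real subspace form of duality considered in
\cite{Foit83,Wassermann98}. Given a complex Hilbert space $\gp$, take
$\gh:=\gp\oplus\overline{\gp}$ and let $\Gamma$ exchange the summands. Then
$p\mapsto p+\Gamma p$ is a real-linear bijection of $\gp$ onto the
$\Gamma$-fixed vectors, with
$\langle p+\Gamma p,p'+\Gamma p'\rangle=2\,\mathrm{Re}\langle p,p'\rangle$ and
$a(p+\Gamma p)=c(p)+c(p)^*$. For a closed real subspace $K\subseteq\gp$ let
$\gq$ be the complex span of its image. It is closed and $\Gamma$-invariant,
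and $\gq^\perp$ arises in the same way from the complement $L$ of $K$ with
respect to $\mathrm{Re}\langle\cdot,\cdot\rangle$. The theorem therefore reads
\[
 \{c(p)+c(p)^*\mid p\in K\}'=\wz\,\{c(p)+c(p)^*\mid p\in L\}''\,\wz^*\,.
\]
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
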